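# When is a piecewise affine system deterministic?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A piecewise affine system follows one affine differential equation in each cell of its state space, and Filippov's convention determines how it moves along the walls. Solutions always exist, but they need not be unique. Even when there is a single switching hyperplane, the known necessary conditions for uniqueness do not match the known sufficient ones.

This paper closes that gap. We give a necessary and sufficient condition for uniqueness in bimodal piecewise affine systems, with or without analytic inputs. The condition can be checked in polynomial time, and it excludes Zeno behaviour. The local analysis behind it also applies to nonlinear analytic systems. We then show that no such test exists in general: for a fixed, sufficiently large number of hyperplanes, uniqueness is undecidable.

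## 1. Introduction

### 1.1. Motivation and objectives

A relay, a valve or a dry contact changes the equations of a physical process whenever the state crosses a threshold. The simplest model of this situation is a *bimodal piecewise affine system*: two affine vector fields, separated by a hyperplane. Before such a model is simulated, or used as a component of a larger one, one would like to know that it is *well-posed*, that is, that an initial state and an input determine a single solution.

The difficulty lies at the points where the vector fields are tangent to the hyperplane. There a solution may slide, and it may also switch infinitely often in a bounded time, which is known as *Zeno behaviour*. For instance, $\dddot y=-\operatorname{sgn}y$ has solutions that leave the rest state through infinitely many oscillations [12], whereas $\ddot y=-\operatorname{sgn}y$ has none.

Well-posedness has been characterised when such oscillations are excluded by definition [7], and when the two fields have no affine terms [6]. For Filippov solutions of bimodal affine systems without inputs, Thuan and Camlibel [18] obtained a set of necessary conditions and a set of sufficient ones, and pointed out the gap between them. Their results leave open part of the second-order case and the discontinuities of order three and higher. Which bimodal systems, then, are well-posed?

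We answer this question completely, and allow analytic inputs. One compares the successive derivatives of the switching function along the two fields, until they stop being positively proportional or the fields are found to agree. The *order* at which this happens, and the signs found there, decide the matter. A discontinuity that attracts solutions is harmless in orders one and two, however degenerate the tangency on the other side. From order three on, attraction from both sides always destroys uniqueness. It follows that well-posedness is decidable in polynomial time, and that a well-posed system never exhibits Zeno behaviour.

It is natural to hope for a similar test with more modes. We prove that there is none, by using sliding motions to multiply and divide, and thereby encoding Hilbert's tenth problem.

### 1.2. Document structure

Section 2 fixes definitions and notation. Section 3 introduces *chains*, which record a tangency shared by the two fields. Section 4 describes the solutions through a chain and derives a local criterion for analytic systems (Theorem 1). Section 5 characterises the well-posed bimodal affine systems (Theorem 2). Section 6 proves undecidability for many modes (Theorem 3). Section 7 compares these results with earlier ones and lists open questions. Three longer proofs are given in the appendix.

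## 2. Preliminaries

### 2.1. Bimodal systems

A *bimodal system* on an open subset of $\mathbb R^N$ is a triple $S=(f_+,f_-,h)$ consisting of two vector fields and a function, all real analytic. A (Filippov) *solution* is a Lipschitz curve $x$ on a compact interval for which there is a measurable function $\theta$, with values in $[0,1]$, such that almost everywhere

$$\dot x=\theta f_+(x)+(1-\theta)f_-(x),\qquad \theta=1\text{ if }h(x)>0,\qquad\theta=0\text{ if }h(x)<0.\tag{1}$$

There is a solution from every point, and a uniform limit of solutions is a solution [5, §7].

**Definition 1.** System $S$ is *deterministic at* $p$ if any two solutions from $p$ agree on some initial interval of positive length. It is *tame at* $p$ if, in addition, every solution with $x(t_0)=p$ is analytic on $[t_0-\varepsilon,t_0]$ and on $[t_0,t_0+\varepsilon]$ for some $\varepsilon>0$, as far as it is defined.

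If $S$ is deterministic everywhere, two solutions from the same point agree on their common domain. If $S$ is tame everywhere, then by compactness each solution is a concatenation of finitely many analytic arcs. On each arc $h$ either vanishes identically or has finitely many zeros. We then say that $S$ is *non-Zeno*.

**Definition 2.** A *bimodal affine system* has state $x\in\mathbb R^n$, input $u\in\mathbb R^m$, where $m=0$ is allowed, and data

$$f_\pm(x,u)=A_\pm x+B_\pm u+e_\pm,\qquad h(x)=c^{\mathsf T}x+d,\qquad c\neq0.$$

Once an analytic input $u:\mathbb R\to\mathbb R^m$ is fixed, adding time as a state variable gives a bimodal system. The affine system is *well-posed* if, for every analytic input, this bimodal system is deterministic everywhere.

### 2.2. Notation

We write $L_\pm$ for the Lie derivative along $f_\pm$, and $h_\pm^j=L_\pm^jh$. Thus $h_\pm^j$ is the $j$-th time derivative of $h$ along an orbit of $f_\pm$. The congruence $\varphi\equiv\psi \bmod (z_0,\dots,z_j)$ means that $\varphi-\psi$ is a linear combination of $z_0,\dots,z_j$ with analytic coefficients.

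Positive constants, which may change from line to line, are written $C$ and $C^{-1}$. We put $y^+=\max(y,0)$ and $y^-=\max(-y,0)$. Derivatives along solutions are taken almost everywhere. We often use that the derivative of a Lipschitz function vanishes almost everywhere on its zero set.

The *mirror* of $S$ is $(f_-,f_+,-h)$, and it has the same solutions. The *reversal* of $S$ is $(-f_+,-f_-,h)$, and its solutions are those of $S$ run backwards.

## 3. Chains of tangency

The following definition expresses that the two fields are tangent to $\{h=0\}$ in the same way up to a given order.

**Definition 3.** A *chain of length* $k\ge1$ at $p$ is a list of analytic functions $z_0=h,z_1,\dots,z_{k-1}$, defined near $p$ and vanishing at $p$, such that

$$L_\pm z_j\equiv\nu_j^\pm z_{j+1}\bmod(z_0,\dots,z_j)\qquad(0\le j<k-1)\tag{2}$$

for positive analytic functions $\nu_j^\pm$. Its *drifts* are $a_\pm=L_\pm z_{k-1}$. We write $z=(z_0,\dots,z_{k-1})$ and $M=\{z=0\}$.

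**Example 1.** For $y^{(k)}=-\operatorname{sgn}y$, the functions $z_j=y^{(j)}$ form a chain of length $k$ at the origin, with drifts $a_\pm=\mp1$.

Put $N_j^\pm=\nu_0^\pm\cdots\nu_{j-1}^\pm$. Induction on $j$ gives

$$h_\pm^j\equiv N_j^\pm z_j\bmod(z_0,\dots,z_{j-1})\quad(j<k),\qquad h_\pm^k\equiv N^\pm_{k-1}a_\pm\bmod(z_0,\dots,z_{k-1}).\tag{3}$$

Along any solution near $p$ we have

$$\dot z_j=\nu_j(t)z_{j+1}+\sum_{i\le j}b_{ji}(t)z_i\quad(j<k-1),\qquad \dot z_{k-1}=\theta a_++(1-\theta)a_-,\tag{4}$$

where $C^{-1}\le\nu_j\le C$ and $|b_{ji}|\le C$.

The mirror has the chain $(-z_j)$, with drifts $(-a_-,-a_+)$. The reversal has the chain $((-1)^jz_j)$, with drifts $(-1)^k(a_+,a_-)$.

We begin with the case in which the two drifts do not oppose each other.

**Lemma 1.** *Consider a chain at $p$ with $a_\pm\equiv w_\pm\bmod(z_0,\dots,z_{k-1})$, where $w_\pm\ge0$ near $p$ and $w_+(p)+w_-(p)>0$. Every solution from $p$ starts as the orbit of $f_+$, unless $w_-(p)=0$ and it starts as an orbit of $f_-$ contained in $M$. Every solution through $p$ is analytic on both sides of $p$. In particular, $S$ is tame at $p$ if $w_-(p)>0$.*

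*Proof.* Take a solution with $x(0)=p$. Put $w=\theta w_++(1-\theta)w_-\ge0$ and

$$I_{k-1}(t)=\int_0^tw,\qquad I_j(t)=\int_0^tI_{j+1},\qquad r_j=|z_0|+\dots+|z_j|.$$

Gronwall's inequality, applied to all the equations in (4), gives $r_{k-1}\le CI_{k-1}$. Applied to the first $j+1$ of them, it gives $r_j\le C\int_0^tr_{j+1}$. Hence $r_j\le CI_j$ for all $j$.

Each $I_j$ is nondecreasing, so $\int_0^tI_j\le tI_j(t)$. Therefore $z_{k-1}\ge(1-Ct)I_{k-1}$. If $z_{j+1}\ge C^{-1}I_{j+1}$ for small $t$, then

$$\begin{aligned}
&z_j(t)\\
\ge\;&\qquad\{\text{equation (4)}\}\\
&\textstyle C^{-1}\int_0^tI_{j+1}-C\int_0^tr_j\\
\ge\;&\qquad\{\text{definition of }I_j,\text{ and }r_j\le CI_j\}\\
&(C^{-1}-Ct)\,I_j(t).
\end{aligned}$$

By downward induction, $h=z_0\ge C^{-1}I_0$ for small $t$.

If $I_{k-1}(t)>0$ for all small $t>0$, then $h>0$ for these $t$, and the solution is the orbit of $f_+$. Otherwise $w=0$ and $z=0$ on an initial interval. There $\theta=1$ if $w_-(p)>0$. If $w_-(p)=0$, then $w_+(p)>0$ and $\theta=0$.

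For negative times, apply this conclusion to the reversal if $k$ is even, and to the mirror of the reversal if $k$ is odd. ∎

**Corollary 1.** *Suppose that $z_0=h,\dots,z_l$ satisfy (2) for $0\le j<l$ near a point $q$, and do not all vanish at $q$. Then $S$ is tame at $q$.*

*Proof.* This is clear if $h(q)\ne0$. Otherwise let $k\ge1$ be least with $z_k(q)\ne0$. Then $z_0,\dots,z_{k-1}$ is a chain at $q$ whose drifts at $q$ both have the sign of $z_k(q)$. Apply Lemma 1 with $w_\pm=a_\pm$, after passing to the mirror if necessary. ∎

## 4. … and the solutions through them

Suppose now that $a_+(p)\le0<a_-(p)$. By (4), a solution that stays in $M$ has $\theta=a_-/(a_--a_+)$. It is therefore an orbit of the analytic *sliding field*

$$f_s=\frac{a_-f_+-a_+f_-}{a_--a_+}.\tag{5}$$

Whether other solutions can branch off depends on the length of the chain.

**Lemma 2.** *Consider a chain of length $k\le2$ at $p$, with $a_+(p)\le0<a_-(p)$. Then $S$ is tame at $p$.*

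*Proof.* In the appendix. ∎

The lemma makes no assumption on the order to which $a_+$ vanishes. For $k=2$ this relies on analyticity, as the next example shows. It adapts a classical construction from impact mechanics [4, 14].

**Example 2.** Consider $\ddot y=1-w(t)-\operatorname{sgn}y$, with $0\le w\le2$. One solution is $y=0$. We construct a $C^\infty$ function $w$ for which there is a second solution from the rest state.

Choose a smooth $\varphi\ge0$, supported in $(0,1)$, with $\int\varphi=1$ and $\int s\varphi(s)\,ds=2/3$. Put $v_j=2^{-j}$ and $\tau_j=j^{-2}$. Block $j$ starts with $y=0$ and $\dot y=v_{j+1}$, and has two phases.

- For a time $\tau_j$, let $w=3v_{j+1}\tau_j^{-1}\varphi(s/\tau_j)$, where $s$ is the time elapsed in the block. Here $\ddot y=-w$, so $y$ rises and returns to $0$ with velocity $-v_j$.
- For a further time $v_j$, let $w=0$. Here $\ddot y=2$, so $y$ returns to $0$ with velocity $v_j$.

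Place the blocks with large $j$ one after another, in decreasing order of $j$, so that they accumulate at time $0$. On block $j$ the $l$-th derivative of $w$ is $O(2^{-j}j^{2l+2})$. Hence $w$ extends smoothly by zero to negative times.

For longer chains, uniqueness fails even with analytic data.

**Lemma 3.** *Consider a chain of length $k\ge3$ at $p$ whose differentials are linearly independent at $p$, with $a_+(p)<0<a_-(p)$. Then $S$ is not deterministic at $p$.*

*Proof.* In the appendix. ∎

Together, the three lemmas settle every chain with independent differentials and at least one nonzero drift. Passing to the mirror, we may take that drift to be $a_-$.

**Theorem 1.** *Consider a chain of length $k$ at $p$ whose differentials are linearly independent at $p$, with $a_-(p)\ne0$. Then $S$ is deterministic at all points near $p$ if and only if one of the following holds:*

1. *$a_-(p)>0$ and $k\le2$;*
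2. *$a_-(p)>0$ and $a_+\ge0$ on $M$ near $p$;*
3. *$a_-(p)<0$ and the orbit of $f_+$ from each point of $M$ near $p$ immediately enters $\{h<0\}$.*

*In these cases $S$ is tame at all points near $p$.*

*Proof.* By Corollary 1, only the points $q\in M$ matter. Complete $z$ to a coordinate system, and let $\pi$ be the map that sets $z$ to $0$. Then $a_+\equiv a_+\circ\pi\bmod(z_0,\dots,z_{k-1})$.

Let $a_-(p)>0$. In case 1, apply Lemma 1 if $a_+(q)>0$, and Lemma 2 otherwise. In case 2, apply Lemma 1 with $w_+=a_+\circ\pi$ and $w_-=a_-$. If neither case holds, Lemma 3 applies at points arbitrarily close to $p$.

Let $a_-(p)<0$. By (3), the orbit of $f_-$ from $q$ enters $\{h<0\}$, so it is a solution. If the orbit of $f_+$ does not enter this set immediately, then by analyticity it initially stays in $\{h\ge0\}$ and is a second solution. Conversely, in case 3 equation (3) gives $a_+\le0$ on $M$ near $p$. Lemma 1 then applies to the mirror, and its exceptional alternative is excluded by hypothesis. ∎

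## 5. From analytic to affine systems

For an affine system we can search for a chain by linear algebra. It turns out that whenever the search fails, so does uniqueness.

We work with *jets* $(x,u_0,u_1,\dots)$, where $u_i\in\mathbb R^m$ stands for the $i$-th derivative of the input. For an affine function $\varphi$ of finitely many of these entries, put

$$L_\pm\varphi=\partial_x\varphi\cdot f_\pm(x,u_0)+\sum_i\partial_{u_i}\varphi\cdot u_{i+1}.$$

This is again affine. After substituting an input, it becomes the Lie derivative of Section 2. The function $h_\pm^j$ depends only on $x,u_0,\dots,u_{j-1}$.

**Definition 4.** For $j\ge1$, let $M_j$ be the set of jets at which $h_+^0,\dots,h_+^{j-1}$ vanish. Level $j$ is

- *seamless* if $f_+=f_-$ on $M_j$;
- *aligned* if $h_+^j$ is not constant on $M_j$, and $h_-^j=\mu_jh_+^j$ on $M_j$ for some number $\mu_j>0$.

The *order* $k$ of the system is the least level that is seamless or not aligned, and $k=\infty$ if there is no such level. When $k$ is finite, $\alpha_\pm$ denotes the restriction of $h_\pm^k$ to $M_k$.

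Put $z_j=h_+^j$ and $\mu_0=1$. The functions $z_j$ with $j<k$ have independent linear parts, and an affine function that vanishes on $M_j$ is a linear combination of $z_0,\dots,z_{j-1}$. Therefore $h_-^j\equiv\mu_jz_j\bmod(z_0,\dots,z_{j-1})$ for $j<k$. Applying $L_-$ and using induction on $j$, we obtain

$$L_+z_j=z_{j+1},\qquad L_-z_j\equiv h_-^{j+1}/\mu_j\bmod(z_0,\dots,z_j)\qquad(j<k).\tag{6}$$

All these congruences have constant coefficients. In particular, when $k$ is finite, $z_0,\dots,z_{k-1}$ is a chain at each point of $M_k$. Its drifts on $M_k$ are $\alpha_+$ and $\alpha_-/\mu_{k-1}$.

We are now ready for the main result.

**Theorem 2.** *A bimodal affine system is well-posed if and only if its order $k$ is finite and one of the following holds:*

- *(a) level $k$ is seamless;*
- *(b) $k\le2$, and at each point of $M_k$ we have $\alpha_+<0$ or $\alpha_->0$;*
- *(c) $\alpha_+$ and $\alpha_-$ are constants with $\alpha_+\alpha_-\ge0$, and $\alpha_+<0$ or $\alpha_->0$.*

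*A well-posed system is non-Zeno for every analytic input.*

*Proof.* **Sufficiency.** Fix an analytic input and a point $p=(x,t)$. We show that the system is tame at $p$. By Corollary 1, we may assume that the jet of $p$ lies in $M_k$.

In cases (b) and (c), passing to the mirror, we may assume $a_-(p)>0$. In case (b), apply Lemma 1 if $a_+(p)>0$, and Lemma 2 otherwise. In case (c), the drifts are congruent to constants $w_+\ge0$ and $w_->0$, and Lemma 1 applies.

In case (a), the components of $f_--f_+$ are linear combinations of $z_0,\dots,z_{k-1}$. So for $j\ge k-1$,

$$L_-z_j=z_{j+1}+\partial_xz_j\cdot(f_--f_+)\equiv z_{j+1}\bmod(z_0,\dots,z_j).$$

Thus (2) holds for every $j$, and Corollary 1 applies unless all the $z_j$ vanish at $p$.

Suppose that they do. The ring of analytic germs at $p$ is Noetherian, so $z_l\equiv0\bmod(z_0,\dots,z_{l-1})$ for some $l\ge k$. Along a solution through $p$, the vector $(z_0,\dots,z_{l-1})$ then satisfies a homogeneous linear equation with bounded coefficients, and hence vanishes. It follows that $f_+=f_-$ along the solution, which is therefore the orbit of $f_+$.

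**Necessity, for finite $k$.** Suppose that (a), (b) and (c) all fail. Then level $k$ is neither seamless nor aligned. We distinguish three cases.

*Case 1: at each point of $M_k$ we have $\alpha_+<0$ or $\alpha_->0$.* Since (b) fails, $k\ge3$. We claim that $\alpha_+<0<\alpha_-$ at some point $q$.

If both functions are constant, this follows from the failure of (c). If $\alpha_-$ is not constant, it has a zero, at which $\alpha_+<0$, and a suitable nearby point will do. The argument for nonconstant $\alpha_+$ is symmetric.

Regard $u_0,\dots,u_{k-1}$ as state variables, with $\dot u_i=u_{i+1}$ for $i<k-1$ and $\dot u_{k-1}=0$. In this finite-dimensional system, $z_0,\dots,z_{k-1}$ is still a chain at $q$, with the same drifts and with independent differentials. Lemma 3 gives two different solutions from $q$, which share the same polynomial input.

*Case 2: $\alpha_+$ and $\alpha_-$ vanish identically.* Choose $q\in M_k$ with $f_+(q)\ne f_-(q)$, and a polynomial input whose first $k$ jet entries are those of $q$. Each $h_\pm^k$ is a linear combination of $h_\pm^0,\dots,h_\pm^{k-1}$. So along the orbit of either field from $q$, the function $h$ satisfies a homogeneous linear equation with zero initial data. Both orbits therefore stay in $\{h=0\}$. They are solutions with different initial velocities.

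*Case 3: $\alpha_+(q)\ge0\ge\alpha_-(q)$ for some $q\in M_k$, and the two functions do not both vanish identically.* We can move $q$ so that each of $\alpha_+$ and $-\alpha_-$ is either positive at $q$ or identically zero. This is immediate unless both are nonconstant and vanish at $q$. In that situation some direction increases both, since otherwise $\alpha_-$ would be a positive multiple of $\alpha_+$ and level $k$ would be aligned.

Choose a polynomial input as in Case 2. The orbit of $f_+$ enters $\{h>0\}$ if $\alpha_+(q)>0$, and stays in $\{h=0\}$ if $\alpha_+$ vanishes identically. Likewise, the orbit of $f_-$ enters $\{h<0\}$ or stays in $\{h=0\}$. Both orbits are solutions, and at least one leaves the hyperplane, so they differ.

**Necessity, for $k=\infty$.** The $n+1$ functions $z_0,\dots,z_n$ have independent linear parts, so one of them depends on the input. The first that does has the form

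$$z_r=\ell(x)+\kappa^{\mathsf T}u_0,\qquad\kappa\ne0,\quad 1\le r\le n.\tag{7}$$

Level $r+1$ is not seamless, so $f_+(x_0,u_0)\ne f_-(x_0,u_0)$ at some point of $M_{r+1}$. Solve $\dot x=f_+(x,u)$ from $x_0$ under the affine feedback

$$u=u_0-\kappa\,\big(\ell(x)-\ell(x_0)\big)/|\kappa|^2.$$

This produces an analytic input $u(t)$, with $u(0)=u_0$, for which $z_r$, and hence $h$, vanishes along the orbit of $f_+$. All the $h_+^j$ vanish at the initial jet. By alignment, so do all the $h_-^j$. By analyticity, the orbit of $f_-$ for the same input also stays in $\{h=0\}$. Again we have two solutions with different initial velocities. ∎

**Corollary 2.** *A well-posed bimodal affine system has order at most $n+1$. For rational data, well-posedness is decidable in polynomial time.*

*Proof.* Suppose that $n+1<k<\infty$, so that (b) fails. As above, (7) holds for some $r\le n$. For $j>r$, the function $z_j$ is $\kappa^{\mathsf T}u_{j-r}$ plus an affine function of earlier entries. Hence $\alpha_+$ is not constant, and (c) fails.

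Moreover, the equations $z_j=0$ for $j>r$ can be solved successively for $u_1,u_2,\dots$. Thus $M_k$ and $M_{r+1}$ have the same projection to $(x,u_0)$. Since level $r+1$ is not seamless, (a) fails too.

It is therefore enough to inspect $n+1$ levels. The coefficients of the functions $h_\pm^j$ involved have polynomial size, and every test is a linear system or a linear programming feasibility problem. ∎

**Example 3.** In the two-tank regulator of [18], the levels satisfy $\dot x_2=x_1-x_2$, together with $\dot x_1=-x_1+u$ for $x_2<1$ and $\dot x_1=-x_1$ for $x_2>1$. Let the inflow $u$ be an arbitrary analytic input, and take $h=x_2-1$. Level 1 is aligned, since $h_\pm^1=x_1-x_2$. At level 2 we find $\alpha_+=-1$ and $\alpha_-=u_0-1$. By (b), the regulator is well-posed and non-Zeno.

**Example 4.** Consider a relay loop $\dot x=Ax+Bu-b\operatorname{sgn}(c^{\mathsf T}x)$, with $b\ne0$. No level is seamless.

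Suppose that $\gamma=c^{\mathsf T}A^{\rho-1}b$ is the first nonzero Markov parameter. The rows $c^{\mathsf T}A^j$ with $j<\rho$ are independent, so the levels below $\rho$ are aligned. We get $k=\rho$ and $\alpha_\pm=\psi\mp\gamma$, with $\psi$ linear. If instead all the Markov parameters vanish, then either $k=\infty$ or $\alpha_+=\alpha_-=0$. Hence the loop is well-posed exactly when $\rho\le2$ and $\gamma>0$.

**Example 5.** Case (c) occurs in every order. The system with $y^{(k)}=-1$ for $y>0$ and $y^{(k)}=\varepsilon$ for $y<0$ is well-posed if $\varepsilon\le0$. For $\varepsilon>0$ it is well-posed exactly when $k\le2$.

## 6. From two modes to many

A *piecewise affine system* consists of finitely many hyperplanes and an affine field $f_K$ for each open cell $K$ of their arrangement. Its Filippov solutions are those of

$$\dot x\in\operatorname{conv}\{f_K(x)\mid x\in\overline K\}.$$

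We show that Corollary 2 has no analogue for such systems.

We use the following form of the negative solution of Hilbert's tenth problem [10]. There are $n_0,d_0\ge1$ such that no algorithm decides whether an integer polynomial $D$, in $n_0$ variables and of degree at most $d_0$, has an integer root.

Given $D$, consider the space of points

$$\zeta=(q,\omega,\eta_0,\dots,\eta_{n_0})\in\mathbb R\times\mathbb R^{n_0}\times\mathbb C^{n_0+1}.$$

Let $\Omega$ be the vector field that keeps $q$ and $\omega$ constant and has $\eta_0'=i\eta_0$ and $\eta_j'=i\omega_j\eta_j$ for $j\ge1$. Put

$$\varphi(\zeta)=(\operatorname{Re}\eta_0-q)^+\Big(\tfrac12-D(\omega)^2-\sum_{j\ge1}|\eta_j-1|^2\Big).$$

Write $x=(r,X)$, with $r\in\mathbb R$ and $X$ in the same space as $\zeta$, viewed as a real vector. Let $\delta=2d_0+3$. Define $G(x)=0$ for $r\le0$, and

$$G(x)=r^\delta\big(\varphi(\zeta),\ \varphi(\zeta)\zeta+\Omega(\zeta)\big),\qquad\zeta=X/r,\qquad\text{for }r>0.$$

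Let $X_a$ and $X_b$ be the coordinates that correspond to $\operatorname{Re}\eta_0$ and $q$. By the choice of $\delta$, every term of $G$ contains a positive power of $r$, which we write as a power of $r^+$. Thus

$$G=\sum_PP\,g_P,$$

where the $g_P$ are rational vectors and $P$ ranges over all products $\ell_1\cdots\ell_\delta$ whose factors are coordinates of $x$, or $r^+$, or $(X_a-X_b)^+$. Each factor satisfies $|\ell_j(x)|\le\|x\|$, where $\|\cdot\|$ is the $1$-norm.

**Lemma 4.** *The equation*

$$\dot x=G(x)/(2\|x\|)^\delta\qquad(x\ne0)\tag{8}$$

*has a solution on some interval $(0,T]$ that tends to $0$ as $t\to0$ if and only if $D$ has an integer root.*

*Proof.* In the appendix. ∎

It remains to realise (8) as a sliding motion, without creating any other source of nondeterminism.

**Theorem 3.** *There are integers $N$ and $H$ for which the following problem is undecidable: given a piecewise affine system in $\mathbb R^N$, with rational data and $H$ hyperplanes, is it deterministic at every point?*

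*Proof.* For each product $P=\ell_1\cdots\ell_\delta$, introduce coordinates $y_{P,1},\dots,y_{P,\delta}$. Put $\Lambda=\|x\|+\|y\|$, $\sigma_{P,0}=1$ and $\sigma_{P,j}=\operatorname{sgn}y_{P,j}$. Consider the system

$$\dot y_{P,j}=-2\Lambda\,\sigma_{P,j}+\sigma_{P,j-1}\,\ell_j(x),\qquad\dot x=\sum_P\sigma_{P,\delta}\,g_P.\tag{9}$$

It is affine on each cell cut out by the coordinate hyperplanes and the hyperplane $X_a=X_b$. The dimension and the number of hyperplanes depend only on $n_0$ and $d_0$.

The right-hand side is affine in $\sigma$, and continuous in $(x,y)$ for fixed $\sigma$. So Filippov solutions are obtained by allowing any measurable choice of $\sigma_{P,j}\in[-1,1]$ where $y_{P,j}=0$.

*Points other than the origin.* Near such a point $\Lambda\ge C^{-1}$. Take two solutions, write $\Delta$ for the difference between them, and evaluate $\Lambda$ along the first. Omitting the index $P$, we have

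$$\Delta\dot y_j=-2\Lambda\,\Delta\sigma_j+R_j,\qquad|R_j|\le C\big(|\Delta\sigma_{j-1}|+\|\Delta x\|+\|\Delta y\|\big).$$

It follows that

$$\tfrac{d}{dt}|\Delta y_j|\le-2\Lambda|\Delta\sigma_j|+|R_j|.$$

Where $\Delta y_j\ne0$, this holds because the set-valued sign is monotone. Where $\Delta y_j=0$, we have $\Delta\dot y_j=0$ almost everywhere, and both sides vanish.

Also $\|\Delta\dot x\|\le C\sum_P|\Delta\sigma_{P,\delta}|$. Choose weights $\lambda_\delta,\lambda_{\delta-1},\dots,\lambda_1$, in this order and each sufficiently large, and put

$$V=\|\Delta x\|+\sum_{P,j}\lambda_j|\Delta y_{P,j}|.$$

In the resulting bound for $\dot V$, each $|\Delta\sigma_{P,j}|$ has a nonpositive coefficient. Hence $\dot V\le CV$, and the system is deterministic at the point.

*The origin.* Since $|\ell_j(x)|\le\Lambda$, each $|y_{P,j}|$ is nonincreasing. Thus $y=0$ along every solution from the origin. While $x\ne0$, equation (9) then forces

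$$\sigma_{P,j}=\sigma_{P,j-1}\,\ell_j(x)/(2\|x\|),$$

so that $x$ satisfies (8). Conversely, these values of $\sigma$ lie in $[-1,1]$, so each solution of (8) gives a solution of (9) with $y=0$.

The constant curve at the origin is a solution. By Lemma 4, it is the only one from the origin exactly when $D$ has no integer root. ∎

## 7. Conclusions and future work

With one switching hyperplane, determinism is governed by a finite sequence of linear tests. The sequence stops where the two fields first behave differently, and what matters is the order at which this happens and the signs of the two drifts. Uniqueness then brings a strong form of regularity, since every solution consists of finitely many analytic arcs. With many hyperplanes, sliding motions can carry out arithmetic, and no test is possible.

### 7.1. Related work

The closest work is that of Thuan and Camlibel [18], on systems without inputs. The comparison of successive derivatives in Definition 4 is a form of their lexicographic conditions, which go back to Imura and van der Schaft [7]. Their necessary conditions essentially cover Cases 2 and 3 in our proof when $m=0$. They prove sufficiency and non-Zenoness in the seamless case. They also treat $k=1$ with drifts that differ by a constant after scaling, by means of Filippov's uniqueness theorem [5, §10, Theorem 2]. For $k=2$ they prove uniqueness outside the set on which one drift vanishes, and for $k\ge3$ they record the triple integrator as an example of the gap. Theorem 2 settles the remaining cases, adds inputs, and extends non-Zenoness to all well-posed systems.

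Piecewise linear systems without affine terms were treated by Camlibel [6]. The characterisations in [7, 13] concern Carathéodory solutions rather than Filippov solutions. For relay loops, Lootsma, van der Schaft and Camlibel [9] studied solutions whose switching times do not accumulate from the right. Pogromsky, Heemels and Nijmeijer [12] gave sufficient conditions for uniqueness of Filippov solutions, together with the third-order counterexample. The instability of relay loops of relative degree at least three goes back to Anosov [1].

Two recent papers study nonlinear systems whose Lie derivatives agree on the switching surface. Simpson [15] shows that, for second-order tangencies with $a_+<0<a_-$, spiralling solutions cannot reach the tangency set in finite time. Ivanov [8] assumes that the Lie derivatives of order less than $k$ are equal on the whole surface, and that neither drift vanishes. Under these assumptions a solution without sliding leaves a point with $a_+<0<a_-$ if $k\ge3$, but not if $k=2$. In that setting, and without our independence hypothesis, this already provides the oscillating solution of Lemma 3. The affine classification needs more on two counts. The Lie derivatives are related only by triangular relations with unequal positive factors, and one drift may vanish to any order.

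The proof of Lemma 2 borrows its strategy from the uniqueness theorems for analytic impact problems of Percivale [11] and Ballard [3]: an energy is compared with the leading term of an analytic contact force. A Noetherian argument like the one in case (a) is standard for continuous piecewise analytic fields; see Sussmann [17].

Undecidability of reachability for piecewise constant systems is classical [2], as is the use of periodic functions to detect integers [16]. Theorem 3 concerns a local property, required at every state, so the construction must also guarantee uniqueness away from the simulated dynamics.

### 7.2. Future work

We do not know the least number of hyperplanes for which determinism is undecidable. In particular, the case of two hyperplanes remains open.

Example 2 shows that Theorem 2 does not extend unchanged to smooth inputs. A characterisation for smooth or measurable inputs will have to take into account how the input reaches the drifts.

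Finally, Theorem 1 does not cover nonlinear systems in which both drifts vanish and the chain cannot be prolonged. Affine systems avoid this difficulty because two affine drifts with a common zero are either aligned or give rise to two solutions.

## Appendix

**Proof of Lemma 2.** We first set up an estimate common to both lengths. Put $g=f_--f_+$. Suppose that $v$ is an analytic function with $v(p)=0$, and that $a=L_+v$ and $\beta=L_-v$ satisfy $a(p)\le0<\beta(p)$.

Since $L_gv(p)>0$, the flow-box theorem provides analytic coordinates $(v,\xi)$ near $p$ with $L_g\xi=0$. In these coordinates a solution satisfies

$$\dot v=\theta a+(1-\theta)\beta,\qquad\dot\xi=F(v,\xi),$$

where $F$ is analytic and does not involve $\theta$. Let $\bar\xi$ solve $\dot{\bar\xi}=F(0,\bar\xi)$ with $\bar\xi(0)=\xi(p)$, and put $\bar a(t)=a(0,\bar\xi(t))$. The function $\bar a$ is analytic and does not depend on the solution.

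Let $x(0)=p$, and let $Z(t)$ be the maximum of $|v|$ between times $0$ and $t$. Gronwall's inequality gives $|\xi-\bar\xi|\le CZ$, and so

$$|a(x(t))-\bar a(t)|\le CZ(t).\tag{10}$$

In each case below we shall prove that

$$Z(t)\le C\Big|\int_0^t|a(x(s))|\,ds\Big|.\tag{11}$$

By (10) and Gronwall's inequality, (11) then also holds with $\bar a(s)$ in place of $a(x(s))$. If $\bar a$ vanishes identically, so does $v$. Otherwise there are $\kappa\ne0$ and an integer $l\ge0$ such that

$$\bar a(t)=\kappa t^l(1+O(t)),\qquad Z(t)=O(|t|^{l+1}),\qquad a(x(t))=\bar a(t)(1+O(t)).\tag{12}$$

*Length one.* Take $v=h$. Where $v<0$ we have $\dot v=\beta>0$, so the inequality $v\ge0$ persists in forward time. In particular, it holds to the right of $0$. Immediately to the left of $0$, either $v<0$ throughout, in which case $x$ is the orbit of $f_-$, or $v\ge0$ throughout.

Consider a side on which $v\ge0$. There $\dot v=a$ where $v>0$, and $\dot v=0$ almost everywhere else. This gives (11). If $\bar a$ vanishes identically, then $v=0$ on that side. Otherwise, by (12), $a(x(t))$ has the constant sign of $\bar a$ on that side.

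- If the sign is positive, then $\dot v>0$. This is impossible on the left, and it gives $v>0$ on the right.
- If the sign is negative, then $\dot v\le0$. On the right, $v=0$. On the left, close to $0$, either $v=0$ throughout or $v>0$ throughout.

Thus on each side $x$ is an orbit of $f_+$, $f_-$ or $f_s$. On the right, the choice depends only on $\bar a$. Hence $S$ is tame at $p$.

*Length two.* Divide $f_\pm$ by $\nu_0^\pm$. A solution of the original system becomes one of the new system under the bi-Lipschitz time change with rate $\theta\nu_0^++(1-\theta)\nu_0^-$. The drifts keep their signs. We use the new system only to decide whether a solution stays in $M$ or enters $\{h>0\}$, and this is unaffected by the time change.

Now $L_\pm h=z_1+b_\pm h$ for analytic functions $b_\pm$, and $L_gz_1(p)>0$. In particular $g(p)\ne0$, so there is a positive analytic $\phi$ with $\phi(p)=1$ and $L_g\phi=(b_+-b_-)\phi$. The function $y=\phi h$ has the sign of $h$ and satisfies $L_gy=0$. Take

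$$v=L_+y=L_-y.$$

Then $v\equiv\phi z_1\bmod(h)$, so that $M=\{y=v=0\}$ and $L_\pm v(p)=a_\pm(p)$. Along a solution, $\dot y=v$. Moreover $\dot v=a$ where $y>0$, and $\dot v=\beta$ where $y<0$, while $v=0$ almost everywhere on $\{y=0\}$.

Consider the energy $E=v^2/2+\beta y^-$, for $t\ge0$. We have

$$\dot E=a\,v\,\mathbf 1_{y>0}+\dot\beta\,y^-\le|a|\,|v|+CE.\tag{13}$$

Hence $Z(t)^2\le2\max_{[0,t]}E\le CZ(t)\int_0^t|a|$, which proves (11).

If $\bar a$ vanishes identically, then $v=y=0$. Otherwise (12) holds, and the same estimate gives $E=O(t^{2l+2})$. If $\kappa>0$, then $\dot v>0$ for small $t>0$, and so $y>0$.

It remains to treat $\kappa<0$. Put $\gamma=-\bar a$. For small $t>0$ we have $\gamma>0$, $\dot\gamma/\gamma=l/t+O(1)\ge-C$, and $\gamma(s)\le C\gamma(t)$ whenever $0<s\le t$. Define

$$V=E/\gamma+y^+,\qquad V^*(t)=\sup_{(0,t]}V.$$

The function $V$ is locally Lipschitz for $t>0$, and it tends to $0$ as $t\to0$ because $E=O(t^{2l+2})$. We reason

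$$\begin{aligned}
&\dot V\\
=\;&\qquad\{\text{the equality in (13), and }\dot y=v\}\\
&\frac{(a+\gamma)\,v\,\mathbf 1_{y>0}}{\gamma}+\frac{\dot\beta\,y^-}{\gamma}-\frac{\dot\gamma}{\gamma}\,\frac E\gamma\\
\le\;&\qquad\{\text{(10)},\ |\dot\beta|\le C\beta,\ \dot\gamma/\gamma\ge-C\}\\
&C\,Z^2/\gamma+CV\\
\le\;&\qquad\{Z(t)^2\le2\textstyle\sup_{(0,t]}\gamma V\le C\gamma(t)V^*(t)\}\\
&C\,V^*.
\end{aligned}$$

Gronwall's inequality gives $V=0$, so the solution stays in $M$.

In summary, a solution from $p$ enters $\{h>0\}$ if $\bar a$ is positive for small $t>0$, and stays in $M$ otherwise. In the original time it is therefore the orbit of $f_+$ or of $f_s$, and the choice does not depend on the solution. The reversal has the same drifts, since $k=2$, so the argument also applies to negative times. ∎

**Proof of Lemma 3.** By (4), the orbit of $f_s$ from $p$ stays in $M$. It is a solution, because $a_-/(a_--a_+)\in(0,1)$. We construct a second solution, which leaves $M$ immediately.

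*One flight.* Let $A>0$ and $\varepsilon=1/(2k)$. Suppose that $y\in C^k[0,\tau]$ satisfies

$$y(0)=y(\tau)=0,\qquad y^{(j)}(0)\ge0\quad(1\le j<k),\qquad(1-\varepsilon)A\le-y^{(k)}\le A.$$

We claim that

$$-y'(\tau)\ge\tfrac32\,y'(0),\qquad\frac{\varepsilon A\,\tau^{k-j}}{(k-j)!}\le-y^{(j)}(\tau)\le\frac{A\,\tau^{k-j}}{(k-j)!}\quad(1\le j<k).\tag{14}$$

Put $c_i=y^{(i)}(0)\tau^i/i!\ge0$ and $R=A\tau^k/k!$, and write $(i)_j=i(i-1)\cdots(i-j+1)$. Taylor's formula gives, for $0\le j<k$,

$$\tau^jy^{(j)}(\tau)=\sum_{i=1}^{k-1}(i)_j\,c_i-\rho_j\,(k)_j\,R,\qquad\rho_j\in[1-\varepsilon,1].$$

For $j=0$ this yields $\sum_ic_i\le R$. For $j\ge1$ it yields the upper bound in (14), and also

$$-\tau^jy^{(j)}(\tau)\ge\big((1-\varepsilon)(k)_j-(k-1)_j\big)R=(j/k-\varepsilon)(k)_jR\ge\varepsilon(k)_jR.$$

Finally,

$$\begin{aligned}
&-\tau y'(\tau)\\
\ge\;&\qquad\{(1-\varepsilon)k=k-\tfrac12,\text{ and }R\ge\textstyle\sum_ic_i\}\\
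&\textstyle\sum_{i=1}^{k-1}(k-\tfrac12-i)\,c_i\\
\ge\;&\qquad\{\text{all terms are nonnegative, and }k\ge3\}\\
&\tfrac32\,\tau y'(0).
\end{aligned}$$

This proves (14).

*Concatenating flights.* By (3), we have $h_+^k(p)<0<h_-^k(p)$. For $j<k$ we also have

$$h_-^j\equiv\mu_jh_+^j\bmod(h_+^0,\dots,h_+^{j-1}),$$

with $\mu_j$ positive and analytic, and a similar relation holds with the two modes exchanged.

Fix a small closed ball around $p$ on which each of $-h_+^k$ and $h_-^k$ has minimum at least $1-\varepsilon$ times its maximum, and on which $\max\mu_1\le\frac98\min\mu_1$. Choose $T>0$ so small that all solutions starting near $p$ stay in the ball until time $T$.

Call a point of $\{h=0\}$ *upward* if $h_+^j>0$ there for $1\le j<k$, and *downward* if $h_-^j<0$ there for $1\le j<k$. From an upward point, the orbit of $f_+$ enters $\{h>0\}$. Suppose that it first returns to $\{h=0\}$ after a time $\tau\le T$. By (14), at the return point $-h_+^j$ is comparable to $\tau^{k-j}$, and therefore

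$$h_-^j=\mu_jh_+^j+O(\tau^{k-j+1}).$$

The constants depend only on the ball. So, after decreasing $T$, every such return point is downward. Symmetrically, a flight along $f_-$ from a downward point ends at an upward point.

Starting at an upward point near $p$, concatenate these flights. Let $0=t_0<t_1<\cdots$ be the switching times, and put $s_l=|h_+^1(x(t_l))|$. On $\{h=0\}$ we have $h_-^1=\mu_1h_+^1$. Thus (14) gives

$$s_{l+2}\ge\left(\tfrac32\right)^2\tfrac89\,s_l=2s_l,\qquad C^{-1}s_l\le(t_l-t_{l-1})^{k-1}\le Cs_l.$$

The durations are bounded below, so finitely many flights, the last possibly incomplete, define a solution on $[0,T]$.

Let $\chi(t)=\max_{[0,t]}|z|$, and let $t_l$ be the last switching time not exceeding $t$. Summing two geometric series gives $t_l\le C\chi(t)^{1/(k-1)}$. During the current flight, one of the functions $h_\pm^{k-1}$ changes monotonically at a rate of at least $C^{-1}$, so $t-t_l\le C\chi(t)$. Hence

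$$t\le C\big(\chi(t)^{1/(k-1)}+\chi(t)\big)\qquad(0\le t\le T),\tag{15}$$

where $C$ does not depend on the starting point.

*Passing to the limit.* By (3), the functions $h_+^0,\dots,h_+^{k-1}$ have independent differentials at $p$. There is therefore a sequence of upward points converging to $p$. By the Arzelà–Ascoli theorem, a subsequence of the corresponding solutions converges uniformly to a solution from $p$. The limit satisfies (15), so it is not contained in $M$ on any initial interval. ∎

**Proof of Lemma 4.** Along an orbit $\zeta(s)$ of $\Omega$, the function $\varphi$ is almost periodic, and so it has a mean value. The factor $b(s)=(\operatorname{Re}\eta_0(s)-q)^+$ is $2\pi$-periodic. Either it vanishes identically, and then so does $\varphi$, or it has a positive mean $\bar b$. Assume the latter.

- If $\omega$ is an integer vector and $D(\omega)\ne0$, then $\varphi\le-b/2$.
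- If some $\omega_j$ is not an integer, then $b(s)e^{i\omega_js}$ has mean zero, because its integrals over successive periods form a geometric sequence with ratio $e^{2\pi i\omega_j}\ne1$. Therefore $b\,|\eta_j-1|^2$ has mean $\bar b\,(|\eta_j|^2+1)\ge\bar b$.

In both cases the mean of $\varphi$ is at most $-\bar b/2$. So if $D$ has no integer root, then along every orbit $\varphi$ vanishes identically or has negative mean.

If $\omega$ is an integer root, take $\eta_j(0)=1$ for all $j\ge0$, and take $q<1$ close to $1$. On the support of $b$, the time $s$ is close to $2\pi\mathbb Z$, and so $\sum_j|\eta_j-1|^2\le1/4$. The mean of $\varphi$ is then positive.

Now consider (8). Its right-hand side is locally Lipschitz away from the origin, and all nonzero points with $r\le0$ are equilibria. A solution tending to the origin must therefore have $r>0$ throughout. Introduce a new time $s$ by

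$$dt=r\,\big(2\|(1,\zeta)\|\big)^\delta\,ds.$$

Equation (8) becomes

$$\frac{d\zeta}{ds}=\Omega(\zeta),\qquad\frac{dr}{ds}=\varphi(\zeta)\,r.$$

Every orbit of $\Omega$ is bounded. The solution can tend to the origin in backward time only if $s\to-\infty$ and $\int_s^0\varphi\to+\infty$. This is impossible when $\varphi$ vanishes identically or has negative mean.

When the mean is positive, $r$ decays exponentially as $s\to-\infty$. Then $x\to0$, and the elapsed time, which is at most $C\int_{-\infty}^0r\,ds$, is finite. ∎
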